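\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\V}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\za}{{\bm z,\bm a}}
\newcommand{\eul}{\chi(\Sigma,\mathbf D_{\za})}
\newcommand{\wick}[1]{\X^{:#1:}}
\newcommand{\ps}[1]{\left\langle #1\right\rangle}

\title[The semi-classical limit by log-concavity]{A short proof of the semi-classical limit of boundary Liouville conformal field theory}
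\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the coupling constant $\gamma$ goes to zero, the field of Liouville conformal field theory on a compact surface concentrates on the conformal metric with prescribed curvatures, conical singularities and corners. It fluctuates around this metric like a massive Gaussian free field with Robin boundary conditions. This theorem, which includes sharp asymptotics for the correlation functions, is due to Cercl\'e and extends work of Lacoin, Rhodes and Vargas.

We give a short proof of it. The known proof rests on uniform exponential moment bounds for Gaussian multiplicative chaos. We observe instead that the distribution function of the interaction is log-concave, so that only convergence in probability has to be checked. The limit is obtained in total variation.
\end{abstract}

\maketitle

\section{Introduction}

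\subsection{Classical and quantum Liouville theory on a surface with boundary}
Liouville theory was proposed by Polyakov~\cite{Pol} as a model of random two-dimensional geometry. It quantizes a classical problem of conformal geometry, which we describe first.

\subsubsection{Prescribing curvatures, conical singularities and corners}
Let $(\Sigma,g)$ be a smooth, compact, connected Riemannian surface, whose boundary $\partial\Sigma\subset\Sigma$ may be empty. Take distinct points $z_1,\dots,z_N$ in the interior and $s_1,\dots,s_M$ on the boundary, with weights $a_k>-1$ and $b_l>-1$. We write $z_{N+l}\coloneqq s_l$ and $a_{N+l}\coloneqq b_l/2$. The divisor $\mathbf D_{\za}=\sum_k a_kz_k$ has singular Euler characteristic
\[
\eul\coloneqq\chi(\Sigma)+A,\qquad A\coloneqq\sum_{k=1}^{N+M}a_k .
\]
Let $\Lambda\geq0$ on $\Sigma$ and $\sigma\geq0$ on $\partial\Sigma$ be bounded Borel functions with $\int_\Sigma\Lambda\dd v_g>0$.

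\begin{prob}\label{prob}
Find a metric $e^{\phi}g$ with Gaussian curvature $-\Lambda/2$ and geodesic curvature $-\sigma$ away from the marked points, a cone of angle $2\pi(1+a_k)$ at $z_k$ for $k\leq N$, and a corner of angle $\pi(1+b_l)$ at $s_l$ for $l\leq M$.
\end{prob}

If $\eul<0$ there is exactly one solution $\phi_*$; see~\cite{Tro}, \cite[Section 2]{Cer} and the references there. It minimizes the Liouville action, given formally by
\begin{equation}\label{eq:formal}
\begin{split}
S(\phi)={}&\frac1{4\pi}\int_\Sigma\left(|\nabla\phi|_g^2+2R_g\phi+2\Lambda e^\phi\right)\dd v_g\\
&+\frac1{2\pi}\int_{\partial\Sigma}\left(2k_g\phi+4\sigma e^{\phi/2}\right)\dd l_g+2\sum_{k=1}^{N+M}a_k\phi(z_k),
\end{split}
\end{equation}
where $R_g$ and $k_g$ are the scalar and geodesic curvatures of $g$. We denote by $S_{\za}$ the renormalized value of the minimum, see~\eqref{eq:action}.

\subsubsection{The path integral}
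The quantum theory is formally the measure $e^{-S(\gamma\Phi)/\gamma^2}\dd\Phi$, with the coefficient $2/\gamma$ of the curvature terms changed into $Q=\frac2\gamma+\frac\gamma2$. It was constructed by probabilistic means in~\cite{DKRV,GRV} for closed surfaces and in~\cite{HRV,Wu} for surfaces with boundary. The integral of a functional $F$ is the correlation function
\[
\ps{F(\Phi)\V}_\gamma\coloneqq\Big\langle F(\Phi)\prod_{k=1}^NV_{-\frac{2a_k}\gamma}(z_k)\prod_{l=1}^MV_{-\frac{2b_l}\gamma}(s_l)\Big\rangle_{\gamma,\frac\Lambda{\gamma^2},\frac\sigma{\gamma^2}} .
\]
Its definition is recalled in~\eqref{eq:def}, with the normalizations of~\cite{Cer}.

\subsubsection{From the path integral back to the classical problem}
Laplace's method suggests that, for small $\gamma$, the total mass is of order $e^{-S_{\za}/\gamma^2}$ and $\Phi-\phi_*/\gamma$ is Gaussian, with the Hessian of $S$ as inverse covariance. Lacoin, Rhodes and Vargas proved statements of this kind for the disk with Dirichlet boundary conditions~\cite{LRV1}, and then for the sphere with constant $\Lambda$~\cite{LRV2}. The general case is the main theorem of Cercl\'e~\cite{Cer}, who applies it to accessory parameters and to higher equations of motion. More recently, Gordina, Kopfer and Sturm~\cite{GKS} extended~\cite{LRV1} to closed manifolds of even dimension, and Fan and Tu~\cite{FT} treated a regime of positive curvature at the scale of large deviations.

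\subsection{Main result}

\subsubsection{The semi-classical limit}
Set $\ps1_{\za}\coloneqq\frac1{4\pi}\int_\Sigma\Lambda e^{\phi_*}\dd v_g+\frac1{4\pi}\int_{\partial\Sigma}\sigma e^{\phi_*/2}\dd l_g$.

\begin{theorem}\label{thm:main}
Assume that $\eul<0$. As $\gamma\to0$, uniformly over Borel functions $F:H^{-1}(\Sigma,g)\to[-1,1]$,
\[
e^{S_{\za}/\gamma^2}\ps{F\big(\Phi-\tfrac1\gamma\phi_*\big)\V}_\gamma\longrightarrow[F]_0\coloneqq[1]_0\int_\R\E\left[F(\X_{\za}+c)\right]e^{-c^2\ps1_{\za}}\sqrt{\frac{\ps1_{\za}}\pi}\dd c .
\]
Here $\X_{\za}$ is the massive Gaussian free field with mass $\Lambda$ in the metric $e^{\phi_*}g$ and Robin boundary condition $(\partial_{n_g}+\sigma e^{\phi_*/2})\X_{\za}=0$, with its constant mode removed (see Subsection~\ref{sss:massive}). The constant $[1]_0\in(0,\infty)$ is given by~\eqref{eq:constant}.
\end{theorem}

For a fixed continuous $F$ this is~\cite[Theorem 1.1]{Cer}. The purpose of this note is to give a simpler proof; uniformity in $F$ comes at no extra cost. We do not revisit the applications made in~\cite{Cer}.

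\subsubsection{Method of proof}
As in~\cite{LRV1,LRV2,Cer}, a Cameron--Martin shift turns the left-hand side into a constant multiple of
\begin{equation}\label{eq:intro}
\int_\R\E\left[F(\X+c)e^{-U_\gamma(c)}\right]\dd c .
\end{equation}
Here $\X$ is a Gaussian free field. The interaction $U_\gamma(c)$ is essentially an integral of the renormalized version of $\gamma^{-2}(e^{\gamma u}-1-\gamma u)$ at $u=\X+c$, and it converges to a Wick square $U_0(c)$. The difficulty is to pass to the limit in~\eqref{eq:intro}: renormalization destroys the positivity of $U_\gamma$, and $\mathrm dc$ is an infinite measure.

In~\cite[Section 4.2]{Cer} this is done by constructing the $\gamma$-derivatives of Gaussian multiplicative chaos and bounding negative exponential moments uniformly in $\gamma$. The field is cut off at the scale $\exp(-\gamma^{-1/8})$ and two bad events are removed. One of them is shown to have probability $O(\exp(-C\gamma^{-2-1/8}))$, by a concentration argument taken from~\cite{LRV1,LRV2}.

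We need none of these estimates. Renormalization multiplies the exponential by a positive deterministic factor, so it preserves \emph{convexity} in the field. By Pr\'ekopa's theorem the function
\[
(c,t)\longmapsto e^{-t}\,\P\left(U_\gamma(c)\leq t\right)
\]
is then log-concave on $\R^2$. Its integral is~\eqref{eq:intro} with $F=1$. Log-concave functions that converge to a non-zero integrable limit are automatically dominated, and this controls both the lower tail of $U_\gamma$ and the integral in $c$. The whole argument is contained in Lemma~\ref{lem:dom}, Proposition~\ref{prop:scheffe} and Lemma~\ref{lem:logconcave}. The other steps are Gaussian computations, which appear in some form in~\cite{LRV1,LRV2,Cer} and are carried out again here. No result of these three papers is used.

Each ingredient has precedents. The domination of log-concave sequences is well known in statistics~\cite{CS,SHD}, and convexity plays a similar role in finite-dimensional Laplace asymptotics, see for instance~\cite{Bru}. Convex functionals on Wiener space are studied in~\cite{FU}. Paouris and Valettas~\cite{PV} bound the lower tail of a convex function of a Gaussian vector, using the log-concavity of its distribution function together with Ehrhard's inequality. Liu and Xie~\cite{LX} use convexity and an inequality of Ehrhard type to recover the negative moments of multiplicative chaos at fixed $\gamma$. We have not found these ideas applied to the semi-classical limit of Liouville theory.

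\section{The classical solution and the Liouville action}\label{sec:classical}
This section fixes the notation. The proof of Theorem~\ref{thm:main} takes from it the equation~\eqref{eq:EL}, the integrability property~\eqref{eq:int} and the formula~\eqref{eq:action}. We assume $\eul<0$ throughout.

\subsection{Green's function and conical singularities}

\subsubsection{A common notation for the bulk and the boundary}
Let $\theta=1$ in the interior and $\theta=\frac12$ on $\partial\Sigma$. We write $\eta(f)=\int f\dd\eta$ for a measure $\eta$ on $\Sigma$, and set
\[
\tau\coloneqq v_g+l_g,\qquad\kappa\coloneqq\frac1{4\pi}R_gv_g+\frac1{2\pi}k_gl_g,\qquad\nu_0\coloneqq\frac1{2\pi}\left(\Lambda v_g+\sigma l_g\right).
\]
For $f,h\in H^1=H^1(\Sigma,g)$ let
\[
\cE(f,h)\coloneqq\frac1{2\pi}\int_\Sigma\ps{\nabla f,\nabla h}_g\dd v_g,\qquad m(h)\coloneqq\frac{v_g(h)}{v_g(1)},\qquad\ell(h)\coloneqq2\kappa(h)+2A\,m(h).
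\]
By Gauss--Bonnet, $\ell(1)=2\eul<0$. Recall that for every $q<\infty$ the map $H^1\to L^q(\tau)$ is compact, and that $e^h\in L^q(\tau)$ for $h\in H^1$. These are the theorems of Rellich and Trudinger and their versions for traces.

\subsubsection{Green's function}
Let $G$ be the Neumann Green's function, defined by $\cE(G(x,\cdot),h)=h(x)-m(h)$ for smooth $h$ and $m(G(x,\cdot))=0$. Its finite part $W$ is defined by
\[
G(x,y)=-\theta(y)^{-1}\ln d_g(x,y)+W(y)+o(1)\qquad\text{as }x\to y .
\]
The function $W$ is bounded on $\partial\Sigma$, and on all of $\Sigma$ if there is no boundary. Moreover
\begin{equation}\label{eq:green}
|G(x,y)|\leq C+2|\ln d_g(x,y)|,\qquad|W(x)|\leq C+|\ln d_g(x,\partial\Sigma)| .
\end{equation}
These standard bounds are insensitive to smooth conformal changes of $g$. One may thus assume that the double of $\Sigma$ is smooth, and then $G(x,y)=\hat G(x,y)+\hat G(x,\bar y)$, where $\hat G=-\ln d+O(1)$ is the Green's function of the double.

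The singularities required in Problem~\ref{prob} are carried by
\[
H\coloneqq-2\sum_{k=1}^{N+M}a_kG(\cdot,z_k).
\]
Since $a_k,b_l>-1$, we have $e^{\theta H}\in L^p(\tau)$ for some $p>1$.

\subsection{The Liouville equation and its action}

\subsubsection{The solution of Problem~\ref{prob}}
The problem asks for $\phi=\varphi+H$, with $\varphi$ continuous, such that $\Delta_g\phi=R_g+\Lambda e^\phi$ and $\partial_{n_g}\phi=-2k_g-2\sigma e^{\phi/2}$ away from the marked points. As in~\cite{Cer}, these equations are understood in the weak sense. They say that $\varphi\in H^1$ is a critical point of
\[
I(\varphi)\coloneqq\tfrac12\cE(\varphi,\varphi)+\ell(\varphi)+\nu_0\big(\theta^{-2}e^{\theta(\varphi+H)}\big).
\]
Thus the solution $\phi_*=\varphi_*+H$ satisfies
\begin{equation}\label{eq:EL}
\cE(\varphi_*,h)+\ell(h)+\nu(h/\theta)=0\quad\text{for all }h\in H^1,\qquad\text{where }\nu\coloneqq e^{\theta\phi_*}\nu_0 .
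\end{equation}
Note that $\nu(1)=2\ps1_{\za}>0$, and that $\nu$ has a density in $L^p(\tau)$ for some $p>1$. By~\eqref{eq:green} and H\"older's inequality we can therefore fix $\eps\in(0,1)$ such that
\begin{equation}\label{eq:int}
J\coloneqq\iint e^{\eps\left(|G(x,y)|+|W(x)|+|W(y)|\right)}\nu(\mathrm dx)\nu(\mathrm dy)<\infty .
\end{equation}

For completeness we recall why $\varphi_*$ exists. Write $\varphi=\psi+c$ with $\int\psi\Lambda e^H\dd v_g=0$. The inequalities of Poincar\'e and Jensen give
\[
I(\varphi)\geq\tfrac12\cE(\psi,\psi)-C\cE(\psi,\psi)^{1/2}+\ell(1)c+C^{-1}e^c,
\]
so $I$ is coercive. It is also strictly convex and lower semicontinuous, hence has a unique critical point $\varphi_*$. By~\eqref{eq:EL}, $\varphi_*-m(\varphi_*)$ is the $G$-potential of $-2\kappa-\theta^{-1}\nu$. This measure has a density in $L^p(\tau)$, so $\varphi_*$ is continuous.

\subsubsection{The classical action}
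The classical Liouville action is
\begin{equation}\label{eq:action}
\begin{split}
S_{\za}&\coloneqq I(\varphi_*)+2\kappa(H)+G(\bm z,\bm a),\qquad\text{where}\\
G(\bm z,\bm a)&\coloneqq-2\sum_{j\neq k}a_ja_kG(z_j,z_k)-2\sum_ka_k^2W(z_k).
\end{split}
\end{equation}
To see that this is the finite part of~\eqref{eq:formal}, replace $\sum_ka_k\delta_{z_k}$ in~\eqref{eq:formal} and in $H$ by the measure $\omega_\rho$ that spreads each mass over the circle or half-circle of radius $\rho$. The resulting function $H_\rho$ satisfies $\cE(H_\rho,h)=2A\,m(h)-2\omega_\rho(h)$. The action of $\varphi_*+H_\rho$ is therefore
\[
I(\varphi_*)+2\kappa(H)+\omega_\rho(H_\rho)+o(1)=S_{\za}+\Big(2\sum_{k=1}^Na_k^2+\sum_{l=1}^Mb_l^2\Big)\ln\rho+o(1).
\]
In~\cite{Cer} the metric $g$ is chosen with constant curvature and geodesic boundary. Then $\kappa=\chi(\Sigma)m$, so $\kappa(H)=0$ and~\eqref{eq:action} is the expression used there. We will not need this choice.

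\section{The semi-classical limit}
We recall the definition of the theory, collect the tools, and then prove Theorem~\ref{thm:main}. From now on $0<\gamma^2\leq\eps$.

\subsection{Probabilistic definition of the theory}

\subsubsection{Gaussian free field and multiplicative chaos}
General references are~\cite{BP,Jan}. Let $\X$ be the centered Gaussian element of $H^{-1}(\Sigma,g)$ with covariance $G$. Let $\X^{(n)}$ be its projection on the first $n$ non-constant Neumann eigenfunctions. This is a smooth function which depends linearly on a standard Gaussian vector of $\R^n$. For $h\in H^1$, the Gaussian variable $\cE(\X,h)$ is the $L^2$ limit of $\cE(\X^{(n)},h)$, and $\kappa(\X)$, $\nu(\X)$, $\nu(\X/\theta)$ are defined likewise. If $m(h)=0$ and $Y\geq0$, the Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
\E[Y(\X)]=\E\left[Y(\X+h)\,e^{-\cE(\X,h)-\frac12\cE(h,h)}\right].
\end{equation}

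Let $\X_\rho$ be the average of $\X$ over circles, or half-circles on the boundary, of radius $\rho$. The bulk and boundary chaos measures are the two parts of
\[
e^{\gamma\theta\X}\dd\tau\coloneqq\lim_{\rho\to0}\rho^{\gamma^2\theta/2}e^{\gamma\theta\X_\rho}\dd\tau .
\]
Adding a continuous function $h$ to $\X$ multiplies this measure by $e^{\gamma\theta h}$.

We only use the elementary $L^2$ theory of this limit, at fixed $\gamma$. For $|f|\leq Ce^{\eps|W|}$, let $\wick k(f)$ be the integral of the $k$-th Wick power of $\X$ against $f\nu$. It lies in the $k$-th Wiener chaos, so different values of $k$ give orthogonal variables. We have $\wick0(f)=\nu(f)$, $\wick1(f)=\nu(f\X)$ and
\begin{align}
\E\big[\wick k(f)^2\big]&=k!\iint f(x)f(y)G(x,y)^k\nu(\mathrm dx)\nu(\mathrm dy),\label{eq:iso}\\
\E\big[\wick k(1)\,\cE(\X,h)^k\big]&=k!\,\nu\big((h-m(h))^k\big)\qquad\text{for }h\in H^1.\label{eq:test}
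\end{align}
For bounded $f$ we have, in $L^2(\P)$,
\begin{align}
\int fe^{\gamma\theta\X}\dd\nu&=\sum_{k\geq0}\frac1{k!}\wick k\Big(f\,(\gamma\theta)^ke^{\frac12\gamma^2\theta^2W}\Big),\label{eq:chaos}\\
\E\Big[\int fe^{\gamma\theta\X}\dd\nu\,\Big|\,\X^{(n)}\Big]&=\int fe^{\gamma\theta\X^{(n)}+\frac12\gamma^2\theta^2\left(W-\E[(\X^{(n)})^2]\right)}\dd\nu .\label{eq:cond}
\end{align}
For the regularized field $\X_\rho$, these four formulas are the orthogonality relations and generating series of Hermite polynomials, and the Laplace transform of a Gaussian variable. To remove the regularization, restrict $\nu$ to $K\cup\partial\Sigma$, with $K$ compact in the interior. On this set $\E[\X_\rho(x)\X_{\rho'}(y)]$ tends to $G(x,y)$ for $x\neq y$ and is bounded by $C_K+|G(x,y)|$, while $\E[\X_\rho^2]+\theta^{-1}\ln\rho\to W$ uniformly. By~\eqref{eq:int} and dominated convergence one can let $\rho\to0$ in $L^2(\P)$, and then let $K$ exhaust the interior. In~\eqref{eq:test} one takes $h$ smooth first and concludes by density.

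\subsubsection{Correlation functions}
Write $u=\X+c$. Before the insertion of vertex operators, the Liouville field is $u$ under the measure
\[
\mathcal Z_g^{-1}\exp\Big(-Q\kappa(u)-\int(\gamma\theta)^{-2}e^{\gamma\theta u}\dd\nu_0\Big)\dd\P\dd c,
\]
where $\mathcal Z_g>0$ is a regularized determinant that does not depend on $\gamma$. The vertex operators are the limits of $\rho^{\alpha^2/2}e^{\alpha u_\rho(z)}$ in the bulk and of $\rho^{\beta^2/4}e^{\beta u_\rho(s)/2}$ on the boundary. By Girsanov's theorem their product $\V$ shifts $\X$ by $H/\gamma$ and contributes the factor $e^{-G(\bm z,\bm a)/\gamma^2-2Ac/\gamma}$. This gives the usual expression of the correlation functions~\cite{DKRV,GRV,HRV,Wu}, which we take as their definition:
\begin{equation}\label{eq:def}
\begin{split}
\ps{F(\Phi)\V}_\gamma={}&\frac{e^{-G(\bm z,\bm a)/\gamma^2}}{\mathcal Z_g}\int_\R\E\bigg[F\Big(u+\frac H\gamma\Big)\\
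&\quad\times\exp\Big(-Q\kappa\Big(u+\frac H\gamma\Big)-\frac{2Ac}\gamma-\int\frac{e^{\theta H}}{(\gamma\theta)^2}e^{\gamma\theta u}\dd\nu_0\Big)\bigg]\dd c .
\end{split}
\end{equation}

\subsection{Probabilistic tools}

\subsubsection{Log-concavity and convergence of Gibbs weights}
A function $f:\R^d\to[0,\infty)$ is \emph{log-concave} if $f(\lambda x+(1-\lambda)y)\geq f(x)^\lambda f(y)^{1-\lambda}$ for all $x,y$ and $0<\lambda<1$. We use Pr\'ekopa's theorem~\cite{Pre}: \emph{if $f$ is log-concave on $\R^d\times\R^{d'}$, then $x\mapsto\int f(x,y)\dd y$ is log-concave on $\R^d$.} The next lemma is classical (compare~\cite{CS,SHD}).

\begin{lemma}\label{lem:dom}
Let $f_n$ be log-concave functions on $\R$ that converge almost everywhere to $f$, with $0<\int f<\infty$. Then $\int f_n\to\int f$.
\end{lemma}

\begin{proof}
All points below are chosen among those where $f_n\to f<\infty$, and $n$ is large. Take $q_-<q<q_+$ where $f>0$, so that $\ln f_n$ is bounded at these three points. Outside an interval, a concave function lies below the line through its values at the endpoints. Every real number is outside $(q_-,q)$ or outside $(q,q_+)$, so the $f_n$ are uniformly bounded on compact sets.

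Since $f$ is integrable, there are $r_-<q<r_+$ with $f(r_\pm)<f(q)/e$, and hence $f_n(r_\pm)<f_n(q)/e$. Concavity then gives
\[
f_n(x)\leq f_n(q)\,e^{-|x-q|/(r_+-r_-)}\qquad\text{for }x\notin[r_-,r_+].
\]
Dominated convergence applies.
\end{proof}

\begin{proposition}\label{prop:scheffe}
For small $\gamma\geq0$ let $(U_\gamma(c))_{c\in\R}$ be a measurable real process such that $Z_\gamma(c)\coloneqq\E[e^{-U_\gamma(c)}]$ is finite for every $c$. Assume that:
\begin{enumerate}
\item[(a)] for $\gamma>0$, the function $p_\gamma(c,t)\coloneqq\P(U_\gamma(c)\leq t)$ is log-concave on $\R^2$;
\item[(b)] for every $c$, $U_\gamma(c)\to U_0(c)$ in probability as $\gamma\to0$;
\item[(c)] $\int_\R Z_0(c)\dd c<\infty$.
\end{enumerate}
Then $\int_\R\E\left|e^{-U_\gamma(c)}-e^{-U_0(c)}\right|\dd c\to0$ as $\gamma\to0$.
\end{proposition}

\begin{proof}
We argue along an arbitrary sequence $\gamma\to0$. By Fubini's theorem,
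\begin{equation}\label{eq:layer}
Z_\gamma(c)=\int_\R e^{-t}\,\P(U_\gamma(c)\leq t)\dd t .
\end{equation}
Fix $c$. The integrand is log-concave in $t$ by (a). By (b) it converges to $e^{-t}\P(U_0(c)\leq t)$ for all but countably many $t$. As $0<Z_0(c)<\infty$, Lemma~\ref{lem:dom} gives $Z_\gamma(c)\to Z_0(c)$.

By (a), \eqref{eq:layer} and Pr\'ekopa's theorem, $Z_\gamma$ is log-concave. So (c) and Lemma~\ref{lem:dom} give $\int Z_\gamma\to\int Z_0$. Finally, as in Scheff\'e's lemma,
\[
\int_\R\E\left|e^{-U_\gamma(c)}-e^{-U_0(c)}\right|\dd c=\int_\R(Z_\gamma-Z_0)\dd c+2\int_\R\E\left[\big(e^{-U_0(c)}-e^{-U_\gamma(c)}\big)_+\right]\dd c .
\]
The last term tends to zero by (b), since its integrand is dominated by $e^{-U_0(c)}$.
\end{proof}

\subsubsection{The interaction}
We will apply Proposition~\ref{prop:scheffe} to
\begin{equation}\label{eq:U}
\begin{split}
U_\gamma(c)&\coloneqq\frac\gamma2\kappa(\X+c)+\int\frac{e^{\gamma\theta(\X+c)}-1-\gamma\theta(\X+c)}{(\gamma\theta)^2}\dd\nu,\\
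U_0(c)&\coloneqq\tfrac12\wick2(1)+c\,\nu(\X)+\tfrac12\nu(c^2+W).
\end{split}
\end{equation}
The next three lemmas check (a), (b) and (c) in turn.

\begin{lemma}\label{lem:logconcave}
For $\gamma>0$, $Z_\gamma(c)$ is finite and $p_\gamma$ is log-concave on $\R^2$.
\end{lemma}

\begin{proof}
The chaos measure is positive, so $U_\gamma(c)$ is bounded below by a Gaussian variable. Hence $Z_\gamma(c)<\infty$.

Let $\zeta\in\R^n$ be the standard Gaussian vector that determines $\X^{(n)}$, and write $\E[U_\gamma(c)\,|\,\X^{(n)}]=\Psi_n(c,\zeta)$. By~\eqref{eq:cond}, $\Psi_n$ is an affine function plus an integral, against a positive measure, of exponentials of affine functions. It is therefore convex on $\R^{1+n}$. The indicator of its epigraph is log-concave, and by Pr\'ekopa's theorem so is
\[
p^{(n)}(c,t)\coloneqq\int_{\R^n}\mathbf 1_{\{\Psi_n(c,x)\leq t\}}\,\frac{e^{-|x|^2/2}}{(2\pi)^{n/2}}\dd x .
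\]
For each $c$, martingale convergence gives $\Psi_n(c,\zeta)\to U_\gamma(c)$ almost surely. Hence for $\delta>0$,
\[
p_\gamma(c,t)\leq\liminf_{n\to\infty}p^{(n)}(c,t+\delta)\leq p_\gamma(c,t+\delta).
\]
The middle term is log-concave in $(c,t)$, as a lower limit of log-concave functions, and it tends to $p_\gamma(c,t)$ as $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:L2}
For every $c$, $U_\gamma(c)\to U_0(c)$ in $L^2(\P)$ as $\gamma\to0$.
\end{lemma}

\begin{proof}
Put $y=\gamma\theta c+\frac12\gamma^2\theta^2W$. By~\eqref{eq:chaos}, $U_\gamma(c)=\frac\gamma2\kappa(\X+c)+\sum_{k\geq0}\frac1{k!}\wick k(f_k)$ with
\[
f_0=\frac{e^y-1-\gamma\theta c}{(\gamma\theta)^2},\qquad f_1=\frac{e^y-1}{\gamma\theta},\qquad f_k=(\gamma\theta)^{k-2}e^y\quad(k\geq2).
\]
The functions $f_0,f_1,f_2$ converge pointwise to $\frac12(c^2+W)$, $c$ and $1$. We have $|y|\leq|c|+\frac\eps2|W|$ and $|y|\leq\gamma\theta(|c|+|W|)$, so by Taylor's formula all three are bounded by $Ce^{\eps|W|}$, with $C$ depending only on $c$ and $\eps$. By~\eqref{eq:iso}, \eqref{eq:int} and dominated convergence, the sum of the terms $k\leq2$ tends to $U_0(c)$ in $L^2$.

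For $k\geq3$ we have $\gamma^{2k-4}\leq\gamma^2\eps^{k-3}$. By orthogonality and~\eqref{eq:iso}, the sum of these terms has second moment at most $C^2\gamma^2\eps^{-3}J$, which tends to zero.
\end{proof}

\subsubsection{The massive Gaussian free field}\label{sss:massive}
The Hessian of $I$ at $\varphi_*$ is
\[
\cE_\nu(f,h)\coloneqq\cE(f,h)+\nu(fh).
\]
Up to the factor $\frac1{2\pi}$, this is the quadratic form of $\Lambda e^{\phi_*}-\Delta_g$ with the Robin condition $(\partial_{n_g}+\sigma e^{\phi_*/2})h=0$. The $\cE_\nu$-orthogonal complement of the constants is $\dot H\coloneqq\{h\in H^1:\nu(h)=0\}$. The field $\X_{\za}$ is defined as $\sum_n\eta_nh_n$, where $(h_n)$ is any $\cE_\nu$-orthonormal basis of $\dot H$ and the $\eta_n$ are independent standard Gaussians. Its covariance $G_{\za}$ satisfies $\cE_\nu(G_{\za}(x,\cdot),h)=h(x)-\nu(h)/\nu(1)$, so it is the kernel that bears this name in~\cite{Cer}.

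By Poincar\'e's inequality $(\dot H,\cE)$ is a Hilbert space, and by H\"older's inequality the map $\dot H\to L^2(\nu)$ is compact. The spectral theorem gives an $\cE$-orthonormal basis $(e_n)$ of $\dot H$ and numbers $\lambda_n\geq0$ such that $\nu(e_je_n)=\lambda_n\delta_{jn}$. Set
\[
\mathcal D\coloneqq\prod_{n}(1+\lambda_n)e^{-\lambda_n},\qquad w\coloneqq\frac12\nu(W)-\frac{\E[\nu(\X)^2]}{2\nu(1)} .
\]

\begin{lemma}\label{lem:gauss}
We have $0<\mathcal D\leq1$, and $Z_0(c)<\infty$ for every $c$. For bounded Borel $F$,
\[
\int_\R\E\left[F(\X+c)e^{-U_0(c)}\right]\dd c=\frac{e^{-w}}{\sqrt{\mathcal D}}\int_\R\E\left[F(\X_{\za}+c)\right]e^{-\frac12\nu(1)c^2}\dd c .
\]
\end{lemma}

\begin{proof}
The variables $\xi_n\coloneqq\cE(\X,e_n)$ are independent standard Gaussians, and $\X=\sum_n\xi_n(e_n-m(e_n))$. With $\bar c\coloneqq\nu(\X)/\nu(1)$ this gives $\X-\bar c=\sum_n\xi_ne_n$. Completing the square in~\eqref{eq:U},
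\begin{equation}\label{eq:square}
U_0(c)=\tfrac12B+\tfrac12\nu(1)(c+\bar c)^2+w,\qquad B\coloneqq\wick2(1)-\nu(1)\left(\bar c^{\,2}-\E[\bar c^{\,2}]\right).
\end{equation}
For $h\in\dot H$, formula~\eqref{eq:test} with $k=1,2$ gives
\[
\E\left[B\,\cE(\X,h)^2\right]=2\nu\big((h-m(h))^2\big)-2\nu(1)m(h)^2=2\nu(h^2).
\]
By polarization, $\E[B\xi_j\xi_n]=2\lambda_n\delta_{jn}$. Since $B$ belongs to the second Wiener chaos, it follows that $B=\sum_n\lambda_n(\xi_n^2-1)$. In particular $2\sum_n\lambda_n^2=\E[B^2]<\infty$, so $0<\mathcal D\leq1$.

The products $\prod_{j\leq n}\sqrt{1+\lambda_j}\,e^{-\lambda_j\xi_j^2/2}$ form a martingale of mean one. Its second moments are $\prod_{j\leq n}(1+\lambda_j)(1+2\lambda_j)^{-1/2}\leq\prod_j(1+\lambda_j^2)^{1/2}$, so it converges in $L^2$. The limit is $\sqrt{\mathcal D}e^{-B/2}$. This is therefore a probability density, under which the $\xi_n$ are independent centered Gaussians with variances $(1+\lambda_n)^{-1}$. The functions $e_n/\sqrt{1+\lambda_n}$ form an $\cE_\nu$-orthonormal basis of $\dot H$, so under this density $\X-\bar c$ has the law of $\X_{\za}$.

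By~\eqref{eq:square} we get $Z_0(c)\leq e^{-w}/\sqrt{\mathcal D}$. The formula follows from~\eqref{eq:square}, Fubini's theorem and the change of variable $c\mapsto c-\bar c$.
\end{proof}

\subsection{Proof of the semi-classical limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity we may assume $0\leq F\leq1$. Apply~\eqref{eq:def} to $F(\cdot-\phi_*/\gamma)$ and replace $u=\X+c$ by $u+\varphi_*/\gamma$. This is done by translating $c$ by $m(\varphi_*)/\gamma$ and using~\eqref{eq:CM} with $h=(\varphi_*-m(\varphi_*))/\gamma$. The argument of $F$ becomes $u$. Since $Q=\frac2\gamma+\frac\gamma2$, the total weight becomes $\mathcal Z_g^{-1}e^{-T}$, where
\begin{align*}
T={}&\frac1{\gamma^2}\Big(G(\bm z,\bm a)+2\kappa(H)+\ell(\varphi_*)+\tfrac12\cE(\varphi_*,\varphi_*)\Big)+\frac1\gamma\Big(\cE(\X,\varphi_*)+\ell(u)\Big)\\
&+\frac12\kappa(\phi_*+\gamma u)+\int\frac{e^{\gamma\theta u}}{(\gamma\theta)^2}\dd\nu .
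\end{align*}
By~\eqref{eq:action}, the first bracket is $S_{\za}-\nu(\theta^{-2})$. The second bracket is $-\nu(u/\theta)$, as one sees by taking $h=\X^{(n)}+c$ in~\eqref{eq:EL} and letting $n\to\infty$. Hence $T=\gamma^{-2}S_{\za}+\frac12\kappa(\phi_*)+U_\gamma(c)$, that is,
\begin{equation}\label{eq:exact}
e^{S_{\za}/\gamma^2}\ps{F\big(\Phi-\tfrac1\gamma\phi_*\big)\V}_\gamma=\frac{e^{-\frac12\kappa(\phi_*)}}{\mathcal Z_g}\int_\R\E\left[F(\X+c)e^{-U_\gamma(c)}\right]\dd c .
\end{equation}

Lemmas~\ref{lem:logconcave}, \ref{lem:L2} and~\ref{lem:gauss} give the hypotheses of Proposition~\ref{prop:scheffe}. So the right-hand side of~\eqref{eq:exact} converges, uniformly in $F$, to the same expression with $U_0$ in place of $U_\gamma$. By Lemma~\ref{lem:gauss} and the relation $\nu(1)=2\ps1_{\za}$, this limit is $[F]_0$ with
\begin{equation}\label{eq:constant}
[1]_0=\frac{e^{-\frac12\kappa(\phi_*)-w}}{\mathcal Z_g}\sqrt{\frac{\pi}{\ps1_{\za}\,\mathcal D}} .
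\end{equation}
This proves the theorem.
\end{proof}

\begin{remark}
Dividing by the case $F=1$ shows that, under the normalized Liouville measure, the law of $\Phi-\phi_*/\gamma$ converges in total variation. The limit is the law of $\X_{\za}$ plus an independent centered Gaussian constant of variance $1/\nu(1)$.

If $g$ has constant curvature and geodesic boundary, then $\kappa(\phi_*)=\chi(\Sigma)m(\varphi_*)$, and the limit of~\eqref{eq:exact} is the form of the result stated in~\cite[Section 4.3]{Cer}. The constant $w$ also appears in~\cite[Section 4.2]{Cer}, where its second term is printed with a plus sign; the identity~\eqref{eq:square} gives a minus sign. This only affects the explicit value of $[1]_0$.
\end{remark}

\end{document}
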